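# Directed reachability in catalytic logspace: Deterministic algorithms below cubic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the transitive closure of an $n$-vertex directed graph can be computed deterministically in $O(n^{2.75})$ time, using $O(\log n)$ bits of clean space and a catalytic tape whose contents must be restored. To our knowledge, no truly subcubic catalytic logspace algorithm was known, even for a single pair of vertices and even with randomness. We also give a deterministic $\widetilde O(nm)$-time algorithm for $st$-connectivity on graphs with $m$ edges. This matches the randomized bound of Cook and Pyne, and improves their deterministic bound of $\widetilde O(n^3m)$.

Our subcubic algorithm raises matrices to the $k$th power with far fewer than $k$ recursive calls. We prove that this requires working with the matrix entries: a register program that treats matrices as ring elements needs $k$ calls, however many registers it has.

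## 1 Introduction

**Catalytic computing.** A catalytic logspace algorithm has $O(\log n)$ bits of ordinary ("clean") memory and polynomially many bits of "dirty" memory. The dirty memory starts with arbitrary contents, which must be back in place when the algorithm halts. Buhrman, Cleve, Koucký, Loff, and Speelman [BCKLS14] introduced this model and showed that it can evaluate $\mathsf{TC}^1$ circuits. In particular, it can decide directed $st$-connectivity in polynomial time. Without dirty memory, the best known polynomial-time algorithm needs $n/2^{\Theta(\sqrt{\log n})}$ bits [BBRS98].

**The time complexity of reachability.** The circuit simulation has a large polynomial running time. Cook and Pyne [CP26] gave much faster algorithms, running in randomized time $\widetilde O(nm)$ and deterministic time $\widetilde O(n^3m)$. On dense graphs these bounds are $n^3$ and $n^5$. Two questions remain. Is randomness needed for time $\widetilde O(nm)$? And can cubic time be beaten at all?

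With unrestricted memory, transitive closure is no harder than matrix multiplication [FM71, Mun71], and matrices can now be multiplied in catalytic logspace in time $n^{\omega+o(1)}$ [MSW26]. However, the classical reduction stores its intermediate matrices, which a catalytic algorithm must recompute on every use. Even if each squaring uses the previous power only twice, repeated squaring reads the whole graph $n$ times. Pushing values along the edges one step at a time also reads it $n$ times.

We answer both questions.

### 1.1 Our Results

**Subcubic time.** As in [MSW26], an algorithm *computes* a long output by XORing it into a designated part of the dirty tape and restoring the rest.

**Theorem 1.1.** There is a deterministic catalytic algorithm that computes the transitive closure of an $n$-vertex directed graph using $O(\log n)$ clean space, $O(n^{2.75})$ time, and $O(n^{2.75})$ dirty space. Directed $st$-connectivity can be decided within the same bounds, with the whole tape restored.

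**Removing randomness.** For sparser graphs we match the randomized algorithm.

**Theorem 1.2.** There is a deterministic catalytic algorithm that decides $st$-connectivity in a directed graph with $n$ vertices and $m\ge n$ edges, using $O(\log n)$ clean space, $\widetilde O(nm)$ time, and $\widetilde O(nm)$ dirty space.

Both time bounds hold for every initial content of the dirty tape. We do not reach $n^{\omega+o(1)}$ for transitive closure, and we do not beat $nm$ when $m\le n^{1.75}$. The constants hidden in Theorem 1.1 are very large.

**A lower bound for ring programs.** Over commutative rings, $x^k$ can be computed with a constant number of recursive calls to $x$ [BCKLS14]. Mertz [Mer23] asked for an analogue in the noncommutative setting. We rule this out for programs whose registers are ring elements (see Section 6 for the definition).

**Theorem 1.3.** A ring program that adds $X^k$ to a register, for all $(k+1)\times(k+1)$ matrices $X$, makes at least $k$ calls to $X$. This holds for any number of registers, and it is tight over fields with more than $k$ elements.

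### 1.2 Related Work

Chmel, Dudeja, Koucký, Mertz, and Rajgopal [CDKMR26] solve $st$-connectivity in polynomial time with $O(\log n)$ clean space and sublinear dirty space. Edenhofer [Ede26] trades clean space against dirty space for this problem, and Chakraborty, Datta, and Shandilya [CDS26] give tradeoffs for related problems. These works reduce memory, and do not improve the running times of [CP26].

Alekseev, Filmus, Mertz, Smal, and Vinciguerra [AFMSV25] construct register programs for polynomials and matrix powers that spend extra registers to save recursive calls. We make the same exchange in Section 4.3. Vinciguerra [Vin26] proves that passive-output programs of degree at least three need four calls in characteristic zero, and that with two registers the number of calls must exceed the degree.

We use two techniques of Morrison Orozco, Sheffield, and Williams [MSW26]. One evaluates a nonlinear layer with two calls by using a dirty value as an address, and has a precursor in [Coo21]. The other is their catalytic implementation of bilinear algorithms. We prove the versions we need in Section 3.

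Replacing a graph by a smaller graph on sampled "hubs" is due to Ullman and Yannakakis [UY91], and our hub lists are a variant of Zwick's bridging sets [Zwi02]. Theorem 1.2 combines the propagation algorithm of [CP26] with the compress-or-random method [Pyn25, CLMP25]. Erasing a weight that is determined by the others is an idea of Agarwala and Mertz [AM25], and storing landmarks to shorten searches goes back to [BBRS98].

### 1.3 Proof Intuition

**Shrinking the graph.** We never store an intermediate matrix. Instead we have a procedure that adds it to dirty registers, and we count the calls to that procedure. If we expand the $k$th power of an $N\times N$ matrix into its $N^{k+1}$ monomials, two calls suffice for any constant $k$. For $k\ge3$, the walk length then grows faster than the number of calls.

On the input graph, $N^{k+1}$ is far too large. So we first pass to about $n^{5/8}$ hubs, joined by walks of length about $n^{3/8}$. With rectangular matrix multiplication, one call to this graph costs at most $n^{2.5}$, which already pays for $k=3$. As the walks get longer we need fewer hubs, and can afford larger $k$. In total we make fewer than $n^{1/4}$ calls to the first hub graph.

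**Making failures cheap.** For Theorem 1.2, we read edge weights from the dirty tape and propagate weighted sums through the graph. If a sum vanishes by cancellation, then one weight is determined by the others, and we can free its memory. After $n$ failures we have room for an ordinary search. Done directly, this costs $n$ searches of depth $n$.

We therefore use the freed memory immediately. With $F$ free words we can store $F$ landmarks, so we only need searches of depth $O(n/F)$. The next $2F$ failures then cost $\widetilde O(nm)$ in total, and they double the free memory.

## 2 Preliminaries

**Notation.** Logarithms are base two. Throughout, $n$ is the number of vertices of the input graph $G$, and $\widetilde O$ hides $\operatorname{polylog}(n)$ factors. By padding, $n$ is a sufficiently large power of two. We write $\operatorname{supp}(y)$ for the Boolean vector or matrix that marks the nonzero entries of $y$.

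An object is *explicit* if each of its entries can be computed in $\operatorname{polylog}(n)$ time and $O(\log n)$ space. It may depend on $O(\log n)$ bits kept in clean memory. All tapes allow random access.

**Graphs.** The input is a list of distinct edges. For Theorem 1.1, an adjacency matrix works equally well. We give every vertex a loop, and identify a graph $\Gamma$ with its adjacency matrix. Thus $\Gamma^{\le D}:=\operatorname{supp}(\Gamma^D)$ marks the pairs at distance at most $D$. We write $\Gamma^*$ for the transitive closure.

For a list $H$ of vertices, possibly with repeats, $\Gamma[\cdot,H]$ and $\Gamma[H,\cdot]$ consist of the corresponding columns and rows. The matrix $\Gamma[H]$ is restricted in both.

**Registers and loaders.** A *register* is a dirty word holding an element of $\mathbb Z_q$ or $\mathbb F_{2^b}$, where $q,2^b\le\operatorname{poly}(n)$. Appendix A implements moduli that are not powers of two. A *program* is a sequence of invertible register updates. Its *cost* is the time to run it or its inverse.

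A *loader* for a vector $y$ is a program that adds $y$ to its output registers, whatever the initial contents of its registers. It may leave garbage in its own scratch registers. It may also read data that it does not modify, and $y$ may depend on this data.

If a loader $P$ has output array $Y$, then
$$Z\gets Z-Y;\qquad P;\qquad Z\gets Z+Y;\qquad P^{-1}$$
adds $y$ to another array $Z$ and has no other effect. We call this *redirecting* $P$. Whenever we combine several loaders, we first redirect them to separate arrays, so they cannot interfere.

**Space accounting.** Our loaders are built from $O(\log n)$ applications of the lemmas below, and each application has its own region of the dirty tape. During a call, an application remembers only which of its $O(1)$ calls is in progress. The exceptions are loops that contain calls, and only a constant number of these are ever nested. All other work shares $O(\log n)$ temporary bits. Hence the clean space is $O(\log n)$. The dirty space is at most the running time, up to polylogarithmic factors.

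**Matrix multiplication.** Let $\omega(\gamma)$ be the exponent of the bilinear rank, over $\mathbb Q$, of multiplying an $N\times N$ matrix by an $N\times N^\gamma$ matrix. Write $\omega=\omega(1)$. It is known that $\omega<2.372$ [ADVXXZ25], and that $\omega(0.6)<2.1$ and $\omega(0.65)<2.13$ [LG12]. Since $\omega(\gamma)$ is convex,
$$\tfrac38+\omega<2.747\qquad\text{and}\qquad\tfrac38+\omega(\tfrac58)<2.5.\tag{1}$$

## 3 Computing with Loaded Vectors

### 3.1 Nonlinear Operations

We begin with a form of the commutator construction of [BCKLS14].

**Lemma 3.1.** Let $P$ be a program of cost $T$, and let $x$ and $x'$ be the contents of its registers before and after it runs. Let $z$ be a vector whose entries are explicit sums of terms $a_e(x)b_e(x')$, with $w$ terms in all. Suppose each $a_e$ and $b_e$ can be evaluated in $\operatorname{polylog}(n)$ time and $O(\log n)$ space. Then a program of cost $2T+\widetilde O(w)$ adds $z$ to a fresh array $Z$.

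*Proof.* Let $X$ denote the current contents of the registers of $P$. Give each term $e$ a helper register $H_e$, and let $Z_{o(e)}$ be the output to which it belongs.

1. For every $e$, subtract $a_e(X)H_e$ from $Z_{o(e)}$.
2. Run $P$.
3. For every $e$, add $b_e(X)$ to $H_e$.
4. Run $P^{-1}$.
5. For every $e$, add $a_e(X)H_e$ to $Z_{o(e)}$.

We have $X=x$ in steps 1 and 5, and $H_e$ increases by $b_e(x')$ between them. So term $e$ contributes $a_e(x)b_e(x')$. Every step is invertible. ∎

**Corollary 3.2.** Suppose a vector $y$ of length $N$ has a loader of cost $T$.

1. *(Polynomials.)* If $y$ is over $\mathbb Z_q$, any explicit list of constant-degree polynomials in $y$, with $w$ monomials in all, has a loader of cost $2T+\widetilde O(w)$.
2. *(Support.)* The vector $\operatorname{supp}(y)$ has a loader of cost $4T+\widetilde O(N)$, over any desired modulus.
3. *(Change of modulus.)* If $y$ is over $\mathbb Z_q$ and its entries are integers in $[0,q/2)$, these integers can be loaded modulo any other moduli at cost $2T+\widetilde O(N)$.
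4. *(Reading.)* The sum of an explicit set of entries over a common ring can be computed in clean space, in time $2T+\widetilde O(N)$, with all registers restored.

*Proof.* Let $x_i$ and $x_i'$ be the contents of the $i$th output register before and after loading.

For part 1, substitute $y_i=x_i'-x_i$. Each monomial expands into $O(1)$ terms of the form required by Lemma 3.1.

For part 2, write $x_{ij}$ for the bits of $x_i$. The Hamming distance between $x_i$ and $x_i'$ is
$$\sum_j\big(x_{ij}(1-x'_{ij})+(1-x_{ij})x'_{ij}\big).$$
Lemma 3.1 gives a program that adds this distance to a register modulo $r$, where $r=O(\log n)$ is a power of two exceeding the number of bits. Let $u_i$ and $u_i'$ be that register's contents before and after this program. Then
$$[y_i\ne0]=[u_i\ne u_i']=\sum_{c\in\mathbb Z_r}[u_i=c]\,[u_i'\ne c].$$
Now apply Lemma 3.1 again. This last step is the addressing technique of [MSW26].

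For part 3, use representatives in $[0,q)$. Adding $y_i$ wraps around exactly when $x_i\ge q/2>x_i'$. Hence, over the integers,
$$y_i=x_i'-x_i+q\,[x_i\ge q/2]\,[x_i'<q/2],$$
and Lemma 3.1 applies.

For part 4, sum the registers before and after loading, subtract, and run the inverse. ∎

By part 2, we need not specify the modulus of a Boolean loader.

### 3.2 Linear Maps and Matrix Products

A chain of linear maps needs only one call [BCKLS14, CP26].

**Lemma 3.3.** Let $Y_0,\dots,Y_\lambda$ be arrays, and let $P$ load $y_0$ into $Y_0$. Suppose the only effect of a program $Q_j$ is $Y_j\gets Y_j+L_j(Y_{j-1})$, where $L_j$ is additive. Put $y_j=L_j(y_{j-1})$. Then $(y_0,\dots,y_\lambda)$ is loaded by the sequence
$$Q_\lambda^{-1},\dots,Q_1^{-1},\ P,\ Q_1,\dots,Q_\lambda.$$

*Proof.* Let $\tau_j$ be the initial contents of $Y_j$. After the inverses, $Y_j=\tau_j-L_j(\tau_{j-1})$ for $j\ge1$. After $P$, we have $Y_0=\tau_0+y_0$. By induction, $Q_j$ adds $L_j(\tau_{j-1}+y_{j-1})$ and leaves $Y_j=\tau_j+y_j$. ∎

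The next lemma is a rectangular version of the matrix multiplication algorithm of [MSW26]. We allow a scalar factor, since we only need supports.

**Lemma 3.4.** Fix $\gamma\in\{5/8,1\}$ and $\delta>0$. There is a positive integer $\Delta_0$ with the following property. Suppose an $N\times N$ matrix $A$ and an $N\times O(N^\gamma)$ matrix $A'$ have loaders over $\mathbb Z_q$ of total cost $T$. Then $\Delta AA'$ has a loader of cost $O(T)+\widetilde O(N^{\omega(\gamma)+\delta})$, where $\Delta\le\operatorname{poly}(N)$ is a power of $\Delta_0$. The constant in $O(T)$ is absolute.

*Proof.* Fix a rational bilinear algorithm that multiplies an $a\times a$ matrix by an $a\times\lceil a^\gamma\rceil$ matrix with $r\le a^{\omega(\gamma)+\delta}$ products. Clearing denominators gives integer linear maps $U,V,W$ that compute $\Delta_0$ times the product. After padding, for $j=\log_aN+O(1)$ we have
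$$\Delta_0^jAA'=W^{\otimes j}\big(U^{\otimes j}A\odot V^{\otimes j}A'\big),$$
where $\odot$ is the entrywise product.

Each tensor power is a composition of $j$ explicit maps, one per tensor factor. Each of these has $O(1)$ nonzero entries per row and dimension at most $r^j=O(N^{\omega(\gamma)+\delta})$. Apply Lemma 3.3, then Corollary 3.2(1), then Lemma 3.3 again. ∎

For Boolean matrices, take $q>\Delta N$ and then take the support. This loads their Boolean product with an absolute constant number of calls. Consequently, if an $N$-vertex graph $\Gamma$ has a loader of cost $T$ and $D$ is a power of two, repeated squaring loads $\Gamma^{\le D}$ at cost
$$D^{O(1)}\big(T+\widetilde O(N^{\omega+\delta})\big).\tag{2}$$
The exponent of $D$ here is absolute.

### 3.3 Choosing a Few Good Seeds

We will use the following lemma twice, to choose hubs and to choose primes.

**Lemma 3.5.** Fix $\eta>0$. Let $Z$ be a Boolean matrix with $N\le n^2$ rows and $M\le\operatorname{poly}(n)$ columns, where $M$ is a power of two. Suppose $Z$ has a loader of cost $T$, and every nonzero row has at most $Mn^{-\eta}$ zeros. In time $\widetilde O(T+NM)$ we can find $O(1/\eta)$ columns such that every nonzero row has a one in at least one of them.

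*Proof.* Suppose we have chosen columns $c_1,\dots,c_j$, and $u$ nonzero rows remain uncovered. Use Corollary 3.2(1), with a modulus exceeding $NM$, to load
$$Z'_{rc}=Z_{rc}\prod_{i\le j}(1-Z_{rc_i}).$$
Its average column sum is at least $u(1-n^{-\eta})$.

Repeatedly halve the range of columns, keeping the half with the larger sum. We read these sums using Corollary 3.2(4). We arrive at a column whose sum is at least the average, and choosing it leaves at most $un^{-\eta}$ nonzero rows uncovered. None remain after $\lfloor2/\eta\rfloor+1$ steps. ∎

## 4 Transitive Closure in Subcubic Time

Fix a small constant $\delta>0$ such that $L=1/\delta$ is a multiple of $200$. Choose powers of two
$$B=\Theta(n^\delta),\qquad K=\Theta(n^{\delta^2}),\qquad D=BK.$$

### 4.1 Finding Hubs

A list $H$ of vertices is a *hub list* for $\Gamma$ if, whenever $\operatorname{dist}(u,v)=D+1$, some $w\in H$ has $\operatorname{dist}(u,w)\le D$ and $\operatorname{dist}(w,v)\le D$.

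**Lemma 4.1.** Let $H$ be a hub list for $\Gamma$, and put $R=\Gamma^{\le D}$. If $R[H]\subseteq\Gamma'\subseteq\Gamma^*[H]$, then $(\Gamma')^*=\Gamma^*[H]$. Moreover, using Boolean products,
$$\Gamma^*=R\ \vee\ R[\cdot,H]\,(\Gamma')^*\,R[H,\cdot].\tag{3}$$

*Proof.* Suppose $D<\operatorname{dist}(u,t)<\infty$. Let $v$ be the vertex $D+1$ steps along a shortest path from $u$ to $t$, and let $w$ be a hub for $(u,v)$. Then $(u,w)\in R$ and
$$\operatorname{dist}(w,t)\le D+\operatorname{dist}(v,t)=\operatorname{dist}(u,t)-1.$$
Repeating the argument from $w$ gives a path in $R$ from $u$ to $t$ whose interior vertices are all hubs. Thus every reachable pair is joined by an edge of $R$ or by such a path. Conversely, every edge of $R$ or $\Gamma'$ is a reachable pair of $\Gamma$. Both claims follow. ∎

**Lemma 4.2.** Suppose $\Gamma$ has $N$ vertices and a loader of cost $T$, where $N$ is a power of two and $B\le N\le n$. In time $D^{O(1)}(T+N^{\omega+\delta})$ we can find an explicit hub list of length $cN/B$. Here $c$ is a power of two depending only on $\delta$, and the exponent of $D$ is absolute.

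*Proof.* Split the vertices into blocks of size $B$. Regard the binary digits of a block index $a$ as the coefficients of a polynomial $p_a$ over $\mathbb F_2$, of degree less than $\log N$. Construct the field $\mathbb F$ of size $D^3$ by exhaustive search for an irreducible polynomial.

A *seed* is a triple $\sigma=(\xi,\alpha,\beta)\in\mathbb F^3$. It selects one vertex from each block $a$, namely the one indexed by the first $\log B$ bits of $\alpha p_a(\xi)+\beta$. Call the resulting list $H_\sigma$.

Fix a set $W$ of $D$ vertices, and choose a random seed. Except with probability $D^2\log N/D^3\le1/K$ over $\xi$, the values $p_a(\xi)$ are distinct on the blocks that meet $W$. In that case the selections in these blocks are uniform and pairwise independent. Hence $|H_\sigma\cap W|$ has mean $K$ and variance at most $K$. By Chebyshev's inequality, at most a $2/K$ fraction of all seeds miss $W$.

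Let $R=\Gamma^{\le D}$. Define $Z_{(u,v),\sigma}=1$ if $\operatorname{dist}(u,v)=D+1$ and the Boolean product $R[\cdot,H_\sigma]\,R[H_\sigma,\cdot]$ contains $(u,v)$. The first condition says that $(u,v)$ is in the Boolean product $R\Gamma$ but not in $R$. There are $D^9$ seeds, so (2), Lemma 3.4, and Corollary 3.2 give a loader for $Z$ of cost $D^{O(1)}(T+N^{\omega+\delta})$.

If $\operatorname{dist}(u,v)=D+1$, take $W$ to be the interior of a shortest path. This shows that at most a $2/K$ fraction of row $(u,v)$ is zero. All other rows are entirely zero. Apply Lemma 3.5 with $\eta=\delta^2/2$, and concatenate the lists of the chosen seeds. Repeat seeds if necessary to have exactly $c$ of them. The seeds occupy $O(\log n)$ bits. ∎

### 4.2 Long Walks Between Few Vertices

**Lemma 4.3.** Let $\gamma\in\{5/8,1\}$, and let $H$ be an explicit list of $h\le n$ vertices of the input graph $G$. Suppose that $h=O(n^\gamma)$, $\lambda\le n^{0.4}$, and $h\lambda=O(n^{1+\delta})$. After a preprocessing step taking time $\widetilde O(\lambda n^{\omega+3\delta})$, the graph $G^{\le\lambda}[H]$ has a loader of cost $\widetilde O(\lambda n^{\omega(\gamma)+\delta})$. The preprocessing restores the dirty tape and leaves $O(\log n)$ bits in clean space.

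*Proof.* We use only primes that divide neither of the two constants $\Delta_0$ from Lemma 3.4.

*Counting modulo primes.* Consider $O(n^\gamma)$ pairs $(v_c,p_c)$, each consisting of a vertex and a prime $p_c\le n$. We claim that the Boolean matrix with entries
$$\big[(G^\lambda)_{u,v_c}\not\equiv0\pmod{p_c}\big]$$
can be loaded at cost $\widetilde O(\lambda n^{\omega(\gamma)+\delta})$.

Use arrays $Y_0,\dots,Y_\lambda$, each with $n$ rows and with column $c$ over $\mathbb Z_{p_c}$. Let column $c$ of $y_0$ be the unit vector at $v_c$.

To construct $Q_j$, read $Y_{j-1}$ as a matrix of nonnegative integer representatives. Both this matrix and $G$ can be loaded by a direct scan. Use Lemma 3.4 to load $\Delta GY_{j-1}$ modulo a power of two exceeding $2\Delta n^2$. Change the modulus of column $c$ to $p_c$, and redirect the result to $Y_j$.

The only effect of $Q_j$ is $Y_j\gets Y_j+\Delta GY_{j-1}$, with each column reduced modulo its prime. This update is additive. Lemma 3.3 therefore loads $\Delta^\lambda G^\lambda y_0$. Since no $p_c$ divides $\Delta$, taking the support proves the claim.

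*Choosing the primes.* Let $M=\Theta(\lambda n^\delta)$ be a power of two, and consider the first $M$ allowed primes. For $u,v\in H$, define
$$Z_{(u,v),p}=\big[(G^\lambda)_{uv}\not\equiv0\pmod p\big].$$
A nonzero entry of $G^\lambda$ is at most $n^\lambda$, so it has at most $\lambda\log n\le Mn^{-\delta/2}$ prime divisors. Thus $Z$ satisfies the hypothesis of Lemma 3.5.

There are $hM=O(n^{1+2\delta})$ pairs $(v,p)$. Split them into $O(n^{2\delta})$ batches of size at most $n$, and apply the claim with $\gamma=1$ to each batch. This loads $Z$ at cost $\widetilde O(\lambda n^{\omega+3\delta})$.

The primes need not be stored. We scan the arrays column by column, and find each column's prime by trial division in time $\widetilde O(M^2)\le n$. This is absorbed by the cost of scanning the column.

Lemma 3.5 now finds $O(1/\delta)$ primes such that each nonzero entry of $G^\lambda[H]$ is nonzero modulo one of them. Keep these in clean space. To load $G^{\le\lambda}[H]$, apply the claim to the $O(h)$ pairs that use these primes. Then take the OR over the primes, which is a constant-degree polynomial. ∎

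### 4.3 Powering Small Graphs

**Lemma 4.4.** Fix $k\ge2$. Suppose a graph $\Gamma$ on $N\le n$ vertices has a loader of cost $T$. Then, for some $D'\ge D$, the graph $\Gamma^{\le D'}$ has a loader of cost
$$O\big(D^{1/\log k+\delta}\big)\cdot\big(T+\widetilde O(N^{k+1})\big).$$

*Proof.* Put $j=2/\delta$, and let $q$ be the least power of two exceeding $N^{k^j}$. Since $j$ and $k$ are constants, $q\le\operatorname{poly}(n)$. We work modulo $q$.

The entries of the $k$th power of a matrix are degree-$k$ polynomials with $N^{k+1}$ monomials in all. By Corollary 3.2(1), we can take a $k$th power with two calls. A *batch* does this $j$ times and then takes the support. All entries remain below $q$, so a batch turns a loader for a graph $\Lambda$ into one for $\Lambda^{\le k^j}$. It changes a cost $T'$ to at most $2^{j+2}(T'+\widetilde O(N^{k+1}))$.

Use $r=\lceil\log D/(j\log k)\rceil$ batches. The total cost is $2^{(j+2)r}\cdot O(T+\widetilde O(N^{k+1}))$, and
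$$2^{(j+2)r}=O\big(D^{(1+2/j)/\log k}\big)=O\big(D^{1/\log k+\delta}\big).\qquad∎$$

### 4.4 Proof of Theorem 1.1

We construct graphs $G_0=G,G_1,\dots,G_{L-1}$ in order, together with loaders of cost $T_i$. The vertices of $G_i$ form an explicit list $V_i$ of vertices of $G$, of length $N_i=\Theta(n^{1-i\delta})$. We maintain the invariant $G_i^*=G^*[V_i]$. Below, the constants in exponents $O(\delta)$ are absolute.

Given the loader for $G_i$, use Lemma 4.2 to find a hub list $V_{i+1}$. We will choose $G_{i+1}$ so that
$$G_i^{\le D}[V_{i+1}]\ \subseteq\ G_{i+1}\ \subseteq\ G_i^*[V_{i+1}].\tag{4}$$
Lemma 4.1 then preserves the invariant.

*The first levels.* Let $i_0=3L/8$. For $i\le i_0$, define $G_i=G^{\le D^i}[V_i]$. The first inclusion in (4) follows by concatenating walks, and the second follows from the invariant.

We have $D^i\le n^{0.4}$ and $N_iD^i=O(n^{1+\delta})$, so Lemma 4.3 applies. Use $\gamma=1$ for $i<i_0$ and $\gamma=5/8$ for $i=i_0$. By (1), all these loaders and their preprocessing cost at most $n^{2.747+O(\delta)}$, and
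$$T_{i_0}\le n^{2.5+O(\delta)}.$$

*The remaining levels.* For $i\ge i_0$, apply Lemma 4.4 to $G_i$ and restrict the result to $V_{i+1}$. This satisfies (4). Since $D=\Theta(n^{\delta+\delta^2})$,
$$T_{i+1}\le O\big(n^{\delta/\log k+3\delta^2}\big)\cdot\big(T_i+\widetilde O(N_i^{k+1})\big).\tag{5}$$

We choose $k$ according to $\theta=1-i\delta$, as in the table. Every endpoint is a multiple of $\delta$. The last two columns bound the exponent of the loader's cost, up to $O(\delta)$.

| Range of $\theta$ | $k$ | Largest $(k+1)\theta$ | Exponent before | Exponent after |
|---|---|---|---|---|
| $(0.510,\ 0.625]$ | 3 | 2.500 | 2.5000 | 2.5726 |
| $(0.435,\ 0.510]$ | 4 | 2.550 | 2.5726 | 2.6101 |
| $(0.375,\ 0.435]$ | 5 | 2.610 | 2.6101 | 2.6360 |
| $(0.295,\ 0.375]$ | 6 | 2.625 | 2.6360 | 2.6670 |
| $(0.155,\ 0.295]$ | 8 | 2.655 | 2.6670 | 2.7137 |
| $(0.080,\ 0.155]$ | 16 | 2.635 | 2.7137 | 2.7325 |
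| $(0,\ 0.080]$ | 32 | 2.640 | 2.7325 | 2.7485 |

In each row, the third column is at most the fourth. So the term $N_i^{k+1}$ in (5) is absorbed by our bound on $T_i$. The row therefore increases the exponent by the length of its range divided by $\log k$. The terms $3\delta^2$ sum to at most $3\delta$. Hence $T_i\le n^{2.7485+O(\delta)}$ at every level.

*Recovering the closure.* Since $N_{L-1}=\Theta(n^\delta)\le D$, we have $G_{L-1}^*=G_{L-1}^{\le D}$, which we load using (2). For $i=L-2,\dots,0$, equation (3) gives a loader for $G_i^*$. It makes $O(1)$ calls to the loader for $G_{i+1}^*$, and does $D^{O(1)}(T_i+N_i^{\omega+\delta})$ further work.

There are constantly many levels. So the loader for $G^*$, together with all preprocessing, costs $n^{2.7485+O(\delta)}$. For small enough $\delta$, both time and dirty space are $O(n^{2.75})$. The seeds and primes occupy $O(\log n)$ clean bits in total.

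To output $G^*$, load it modulo two and redirect it to the output region. To decide $st$-connectivity, read one entry. ∎

## 5 Deterministic Connectivity in Time $\widetilde O(nm)$

Let $b$ be the least number of the form $2\cdot3^j$ with $b\ge8\log n$. In this section, a *word* is a $b$-bit string, regarded as an element of the field $\mathbb F_2[x]/(x^b+x^{b/2}+1)$.

### 5.1 Searching with Dirty Weights

For a parameter $\lambda\le n$, a *segment* consists of $2\lambda m$ dirty words $w_{j,e}$, one for each $1\le j\le2\lambda$ and each edge $e$. The *forward search* from a list $S$ of distinct vertices is defined by
$$y_0(v)=[v\in S],\qquad y_j(v)=\sum_{e=(u,v)}w_{j,e}\,y_{j-1}(u).$$
A *defect* is a pair $(j,e)$, with $e=(u,v)$, such that $y_{j-1}(u)\ne0$ but $y_j(v)=0$. The *backward search* from a vertex $z$ is the same construction in the reversed graph, with $S=(z)$.

**Lemma 5.1.** Given read access to $S$ and a segment, the following hold.

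1. The vectors $y_0,\dots,y_{2\lambda}$ and their supports have loaders of cost $\widetilde O(\lambda m)$. In the same time, we can find a defect or determine that there is none.
2. If there is no defect, then $y_j(v)\ne0$ exactly when $\operatorname{dist}(S,v)\le j$.
3. If $(j,e)$ is a defect, then $w_{j,e}$ can be recovered from $S$, $j$, $e$, and the other weights in time $\widetilde O(\lambda m)$.

*Proof.* For part 1, apply Lemma 3.3, where $Q_j$ is one scan of the edge list, and then take supports. The indicator that $(j,e)$ is a defect is a quadratic polynomial in these supports. Load all the indicators modulo a power of two exceeding their number. We can then locate a nonzero indicator by binary search on range sums, using Corollary 3.2(4).

For part 2, if $y_j(v)\ne0$ then $y_{j-1}$ is nonzero at some in-neighbor of $v$. The absence of defects gives the converse. Every vertex has a loop, so the claim follows by induction on $j$.

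For part 3, let $e=(u,v)$, and let $\tilde y$ be the search with $w_{j,e}$ replaced by zero. This weight is used only in step $j$, so $\tilde y_{j-1}(u)=y_{j-1}(u)\ne0$. Also,
$$0=y_j(v)=\tilde y_j(v)+w_{j,e}\,\tilde y_{j-1}(u).$$
Read these two entries of $\tilde y$ and solve for $w_{j,e}$. ∎

Given a defect $(j,e)$, we *compress* the segment as follows. Copy its first word into position $(j,e)$. Then overwrite the first word with $j$, $e$, the direction of the search, and one more number. This number is the length of $S$ for a forward search, and the vertex $z$ for a backward search.

At least $\log n$ bits of the first word remain unused. We call these bits a *slot*. A slot can be overwritten freely until its segment is restored.

To restore the segment, read this header into clean space and copy position $(j,e)$ back to the first word. Then recover $w_{j,e}$ by Lemma 5.1(3). For a forward search, this requires the list $S$ to be still available.

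### 5.2 Proof of Theorem 1.2

The algorithm runs in phases $F=1,2,4,\dots,n/2$. Phase $F$ uses $\lambda=n/F$ and has $2F$ segments of its own. It maintains a list $S$, initially $(s)$, and only ever appends to it. The appended vertices are kept in the $F$ slots freed by the preceding phase.

Each round of the phase uses its first uncompressed segment, as follows.

1. Test the forward search from $S$. If it has a defect, compress the segment and end the round.
2. Look for a vertex $z$ with $\operatorname{dist}(S,z)=2\lambda$. If there is none, record whether $\operatorname{dist}(S,t)\le2\lambda$ as the answer, and go to the cleanup described below.
3. Test the backward search from $z$, using the same segment. If it has a defect, compress the segment and end the round.
4. Find a vertex $v$ with $\operatorname{dist}(S,v)\le\lambda+1$ and $\operatorname{dist}(v,z)\le\lambda-1$. Append $v$ to $S$.

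The phase ends when all $2F$ segments are compressed. If phase $n/2$ ends, we have $n$ slots. We then use one slot per vertex as a mark, and decide reachability by $n$ scans of the edge list.

*Correctness.* Every vertex in $S$ is reachable from $s$. If no vertex is at distance exactly $2\lambda$ from $S$, then no vertex is at any larger finite distance. So the answer in step 2 is correct. The vertex required in step 4 exists on a shortest path from $S$ to $z$.

*The list fits.* Since $\operatorname{dist}(S,z)=2\lambda$, both inequalities in step 4 are equalities. The $\lambda$ vertices on a shortest path from $v$ to $z$ therefore have distances $\lambda+1,\dots,2\lambda$ from $S$. All of them are within distance $\lambda$ of $v$.

Thus appending $v$ adds at least $\lambda$ vertices to the set $\{u:\operatorname{dist}(S,u)\le\lambda\}$. This set starts nonempty and has at most $n$ elements. So a phase makes fewer than $n/\lambda=F$ appends. In particular, the first phase makes none and needs no slots.

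*Cleanup.* Once the answer is known, restore all compressed segments, taking the phases in reverse order. While we restore phase $F$, its list is intact, because that list is stored in the slots of phase $F/2$. The source list of each forward defect is the prefix whose length is recorded in the header. So every segment is restored exactly.

*Resources.* By Lemma 5.1(2), the conditions in steps 2 and 4 are quadratic polynomials in loaded supports. We find $z$ and $v$ by binary search, as we did for defects. Hence a round costs $\widetilde O(\lambda m)$.

Phase $F$ has at most $3F$ rounds and requires at most $2F$ restorations. Its total cost is $\widetilde O(F\lambda m)=\widetilde O(nm)$, and its segments occupy $4nm$ words. There are $\log n$ phases. Outside the loaders, the clean space holds only constantly many counters, vertices, and words. ∎

## 6 A Lower Bound for Ring Programs

Fix a field $\mathbb K$. A *ring program* has registers $R_1,\dots,R_r$ and an input $X$, all in a $\mathbb K$-algebra. It is a fixed sequence of steps of two kinds:

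- An *instruction* adds to one register a noncommutative polynomial over $\mathbb K$ in the other registers.
- A *call* adds $c_iX$ to every register $R_i$ simultaneously, for scalars $c_i\in\mathbb K$ that may depend on the call.

The program must add $X^k$ to $R_1$ for all initial register contents. We do not require it to restore the other registers.

*Proof of Theorem 1.3.* Suppose the program makes $\ell<k$ calls. These divide its instructions into periods $0,\dots,\ell$. Index rows and columns by $0,\dots,k$. Let $X$ have ones in positions $(a,a+1)$ and zeros elsewhere, so that $(X^k)_{0k}=1$.

We choose strictly upper triangular initial contents. All registers then remain upper triangular. Let $r_{ab}\in\mathbb K^r$ list the $(a,b)$ entries of the registers. We first arrange that
$$r_{ab}=0\text{ at the start of period }a,\qquad\text{for all }a\le\ell\text{ and }b>a.\tag{6}$$

Proceed by induction on $b-a$. The $(a,b)$ entry of a polynomial in upper triangular matrices depends only on their entries $(a',b')$ with $a\le a'\le b'\le b$. Once the initial values for shorter intervals are fixed, so are their entire histories. An instruction then acts on $r_{ab}$ by adding to one coordinate a function of the other coordinates, and a call adds a constant vector. Both are bijections. So some initial value of $r_{ab}$ satisfies (6). For $a>\ell$, choose any initial value.

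We claim that throughout period $j$, we have $r_{ab}=0$ whenever $a\le j<b$. Consider the start of the period. If $a=j$, the claim is (6). If $a<j$, then $r_{ab}$ was zero at the end of period $j-1$ by induction, and the intervening call did not change it because $b-a\ge2$. So every register is block diagonal, with blocks $\{0,\dots,j\}$ and $\{j+1,\dots,k\}$. Instructions preserve this form, which proves the claim.

Since $\ell<k$, the $(0,k)$ entry of $R_1$ is zero both initially and finally. Hence the program did not add $X^k$.

For tightness, choose distinct scalars $\mu_0=0,\mu_1,\dots,\mu_k$. With $k$ calls, a register initially holding $\tau$ passes through all the values $\tau+\mu_jX$. The coefficient of $\mu^k$ in $(\tau+\mu X)^k$ is $X^k$. By interpolation, as in [CM24], this coefficient is a fixed linear combination of the values $(\tau+\mu_jX)^k$. We add these to $R_1$ as they appear. ∎

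## A Registers over arbitrary moduli

Lemma 4.3 uses registers modulo primes. Similar encodings appear in [BCKLS14, CP26, CDKMR26], and we include one for completeness.

Suppose we need fewer than $W$ such registers, each with modulus at most $Q$, where $W,Q\le\operatorname{poly}(n)$ are powers of two. Give each register a word with values in $[0,WQ)$, and divide this range into $W$ intervals of length $Q$.

Some interval contains no word's value. To find one, repeatedly halve the set of intervals, keeping a half that has more intervals than words with values in it. This takes $\log W$ scans. Now add a common offset to all the words, modulo $WQ$, so that the last interval is empty. Keep the offset in clean space.

A word with value $z$ represents the residue $z\bmod p$. To update it, change this residue and keep $\lfloor z/p\rfloor$ fixed. The word cannot overflow, since initially $z<(W-1)Q$ and $p\le Q$. Restoring the residue restores the word, which can then be reused with a different modulus.

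At the end of the algorithm, subtract the offset. Setup and cleanup take $\widetilde O(W)$ time and $O(\log n)$ clean space.
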